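# Programming the full topological spectrum of high dimensional entangled light

Claude

*Autonomous unpublished manuscript*

**A photon whose position is entangled with a $d$-level partner defines one wrapping number for each triple of $\mathrm{su}(d)$ observables. This topological spectrum has $\binom{d^2-1}{3}$ entries, but only about $d^4/4$ have been reported to be independent. Here we prove that all of them can be. For every $d\ge3$ and almost every orthonormal basis of observables, any list of $\binom{d^2-1}{3}$ integers is the spectrum of a maximally entangled state. The list is selected by changing only the orbital angular momentum (OAM) values in a fixed superposition, and all these states tolerate a common level of noise. In the Gell-Mann basis we find every linear relation among the generically defined wrapping numbers. This leaves exactly 38 independent invariants for qutrits and 14,854 for $d=7$, where the earlier counts were 9 and 525. We also prove matching bounds, $\Theta(d^2\log d)$ bits, on the information stored in the spectrum of a pure state of $d$ consecutive OAM modes and $d$ levels.**

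Two spatial modes coupled to a two-level system carry a Skyrmion number, both in classical beams [1] and in entangled photon pairs [2]. This number can survive noise and turbulence [3,4], which has motivated a search for fields that hold many such integers. They have been obtained from the boundary curves of a polarisation field [5], from projections of matrix-valued fields [6], from reduced density matrices [7] and from heralded OAM channels [8].

For $d$-level systems the closest work is that of de Mello Koch *et al.* [9], who introduced the topological spectrum. For the states $\sum_i|\ell_i\rangle_A|i\rangle_B$ they counted $\frac14d(d-1)(d-2)(d+3)$ independent invariants, most of them defined by gluing maps between disks. These are all functions of the same $d$ integers, so they cannot be set separately. Ref. [9] left open how much richer the spectrum of other wave functions could be. To our knowledge, later work has not improved its count.

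Here we answer this question. We attain the absolute maximum $\binom{d^2-1}{3}$ in a generic basis, determine the exact count in the Gell-Mann basis, and find the size of the resulting alphabet. All our invariants are degrees of continuous maps between spheres, with no gluing. The work is theoretical, and the proofs are in the Supplementary sections.

## Results

**Concept and theory.** Throughout, $d\ge3$. We study the states

$$|\Psi\rangle=\sum_{k=0}^{n}c_k|\ell_k\rangle_A|v_k\rangle_B,\qquad 0=\ell_0<|\ell_1|<\dots<|\ell_n|. \tag{1}$$

Here $|\ell\rangle$ is a Laguerre-Gaussian mode of radial index zero, $c_k>0$, and the unit vectors $v_k\in\mathbb C^d$ need not be orthogonal. Detecting photon A at $(r,\phi)$ in the waist plane leaves photon B in the state

$$\psi=\sum_k b_k(r)e^{\mathrm i\ell_k\phi}v_k,\qquad b_k=\frac{c_k\,r^{|\ell_k|}}{\sqrt{|\ell_k|!}}, \tag{2}$$

where we have rescaled $r$ and dropped a common Gaussian. If $\psi$ has no zero, it defines a *texture*: a continuous map from the compactified plane $S^2$ to the space $\mathbb{CP}^{d-1}$ of pure states of B.

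Let $T_\mu$ be a basis of the traceless Hermitian matrices, and put $m_\mu(z)=z^\dagger T_\mu z/z^\dagger z$. Each triple $t$ of basis elements gives a three-component field $\vec m_t$. We call its zero set $Z_t\subset\mathbb{CP}^{d-1}$ the *wall* of $t$. A texture that avoids $Z_t$ has the integer wrapping number

$$N_t=\frac1{4\pi}\int\vec S\cdot(\partial_x\vec S\times\partial_y\vec S)\,dx\,dy,\qquad \vec S=\vec m_t/|\vec m_t|. \tag{3}$$

A triple is *admissible* if its wall has real codimension at least three, so that a generic texture misses it. A texture is *regular* if it misses every admissible wall. Its spectrum $\mathbf N$ is the list of the $N_t$ over admissible triples. As in [9], the number of independent invariants is the dimension of the linear span of the spectra.

The superpositions of two states of B form a Bloch sphere $L\subset\mathbb{CP}^{d-1}$, which we call a *line*. A regular line has its own spectrum $\boldsymbol\sigma(L)$, with entries $0$ or $\pm1$. Let $L_k$ be the line through $v_{k-1}$ and $v_k$. When the OAM values are well separated, each mode dominates on its own ring, and the texture wraps $L_k$ between consecutive rings. We prove that then

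$$\mathbf N=\sum_{k=1}^n(\ell_k-\ell_{k-1})\,\boldsymbol\sigma(L_k). \tag{4}$$

This extends the two-mode rule of [1,10] to any number of modes and to all admissible triples at once.

**Every spectrum can be realised.** By Eq. (4), each OAM gap is a separate control. There are enough controls to reach every integer vector.

**Theorem 1.** *For almost every orthonormal basis $\{T_\mu\}$, all $\binom{d^2-1}{3}$ triples are admissible, and there are fixed unit vectors $v_0,\dots,v_n$ and a number $\epsilon>0$ with the following property. For every $\mathbf N\in\mathbb Z^{\binom{d^2-1}{3}}$ there are OAM values for which*

$$|\Psi\rangle=\frac1{\sqrt{n+1}}\sum_{k=0}^n|\ell_k\rangle_A|v_k\rangle_B$$

*is maximally entangled, is regular, and has spectrum $\mathbf N$. Every density matrix on the same modes within trace-norm distance $\epsilon$ of this state also has spectrum $\mathbf N$.*

"Almost every" refers to Haar measure on $O(d^2-1)$, so it includes bases arbitrarily close to the Gell-Mann basis. The theorem is optimal, since there are no further triples to control and no further integer values to reach.

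**The Gell-Mann spectrum.** The basis used in [9] is not generic. Up to positive factors, its expectation values are

$$X_{ij}+\mathrm iY_{ij}=2\bar z_iz_j\quad(i<j),\qquad H_k=\sum_{j<k}|z_j|^2-k|z_k|^2\quad(1\le k<d).$$

We draw $X_{ij}$ and $Y_{ij}$ as edges joining the levels $i$ and $j$. A *star* is a triple of edges with a common level. A *triangle* is a triple of edges $ij,jk,ki$, and it is *even* or *odd* according to its number of $X$ edges.

**Theorem 2.** *In the Gell-Mann basis, the inadmissible triples are exactly the stars and the even triangles. The spectra of all regular textures span a space of dimension*

$$R(d)=\binom{d^2-1}{3}-d\binom{2d-2}{3}-4\binom d3-d(d-1)\binom{d-3}{2}-(d-1)\binom{d-1}{2}-12\binom d4. \tag{5}$$

*This dimension is already reached by the regular states $d^{-1/2}\sum_{k=0}^{d-1}|\ell_k\rangle_A\,U|k\rangle_B$ with $U$ unitary. Moreover, for a suitable fixed list $v_0,\dots,v_n$, one can vary $R(d)$ of the OAM gaps independently over intervals of any prescribed length and recover them all from the spectrum. The latter states are maximally entangled and tolerate noise as in Theorem 1.*

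A unitary on photon B therefore raises the count for the states of [9] from order $d^4$ to $\binom{d^2-1}{3}-O(d^4)$.

| $d$ | Count in [9] | Gell-Mann basis (Theorem 2) | Generic basis (Theorem 1) |
|---|---|---|---|
| 3 | 9 | 38 | 56 |
| 4 | 42 | 338 | 455 |
| 5 | 120 | 1,600 | 2,024 |
| 7 | 525 | 14,854 | 17,296 |

For a qutrit example, consider $(m_1,m_4,m_6)=(X_{01},X_{02},X_{12})$, which was found to be trivial for the states of [9]. Take $v_0\propto(1,1,1)$ and $v_1\propto(1,\omega,\omega^2)$, with $\omega=e^{2\pi\mathrm i/3}$. On the line $v_0+wv_1$,

$$(m_1,m_4,m_6)\propto\left(1-\tfrac12|w|^2\right)(1,1,1)-\mathrm{Re}\,(w\omega^2,\,w\omega,\,w).$$

This vector never vanishes. It points along $(1,1,1)$ only at $w=0$, where the Jacobian is positive. Hence $|0\rangle_A|v_0\rangle_B+|\ell\rangle_A|v_1\rangle_B$ has $N_{146}=\ell$.

**Towards a topological alphabet.** The constructions above may use many modes. We next restrict photon A to $d$ modes, so that the Hilbert space has the same size as in [9].

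**Theorem 3.** *In the Gell-Mann basis, the regular pure states in which photon A occupies the modes $\ell=0,\dots,d-1$ have $2^{\Theta(d^2\log d)}$ distinct spectra as $d\to\infty$.*

On the same modes, the states $\sum_i|\ell_i\rangle_A|i\rangle_B$ give at most $d^d$ spectra, or $d\log_2d$ bits. Theorem 3 increases the number of bits by a factor of order $d$, and shows that no pure-state encoding on these modes does better in order of magnitude. In particular, one bit per triple requires a larger space.

## Discussion and conclusion

The topological spectrum of a pure state obeys no constraint at all in a generic basis. In the Gell-Mann basis its admissible entries obey $O(d^4)$ linear relations, all of which we have identified. In both cases the independent entries can be controlled through OAM alone.

We have not optimised the number of modes, the OAM values or the threshold $\epsilon$, and the values given by our proofs may be impractical. The noise guarantee covers any sufficiently weak channel on photon B and weak crosstalk among the occupied modes of A. It does not cover scattering into new modes. The bits in Theorem 3 label classes of states and must be read from many copies. Finding the smallest OAM bandwidth that realises a given spectrum is a natural next problem.

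## Supplementary: Lines, rings and walls

### The spectrum of a line

On a line with Bloch vector $\vec s$ we have $\vec m_t=\vec\beta+A\vec s$, for a constant vector $\vec\beta$ and a real $3\times3$ matrix $A$. The image is a possibly degenerate ellipsoid. For a regular line, $\sigma_t=\operatorname{sgn}\det A$ if the ellipsoid encloses the origin, and $\sigma_t=0$ otherwise. Thus $\boldsymbol\sigma$ takes finitely many values, each on an open set of lines.

Let $Z$ be the union of the admissible walls. It is a real algebraic set of dimension at most $2d-5$. The lines through a point $p$ form a manifold of dimension $2d-4$, so almost all of them miss $Z\setminus\{p\}$. In particular, almost every line is regular.

### The ring formula

**Lemma 1.** *Fix $c_k>0$ and vectors $v_k$ whose lines $L_k$ are regular. Fix integer vectors $x,y$ with $x_0=y_0=0$ and $0<|x_1|<\dots<|x_n|$. For all sufficiently large integers $M$, the state (1) with $\ell=Mx+y$ is regular and satisfies Eq. (4).*

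*Proof.* Put $q_k=|x_k|$ and $r_k=\sqrt{Mq_k}$ for $0<k<n$, with $r_0=0$ and $r_n=\infty$. For $0<k<n$, Stirling's formula gives

$$M^{-1}\ln b_j(r_k)\to\tfrac12\left(q_j\ln q_k-q_j\ln q_j+q_j\right),$$

where $0\ln0=0$. The right side has a strict maximum at $q_j=q_k$. Also, $b_j/b_k$ increases with $r$ when $j>k$. Write $B=\max_jb_j$ and fix $\eta\in(0,1)$. For large $M$ it follows that

$$b_j\le\eta B\quad\text{on } r_{k-1}\le r\le r_k,\quad\text{for all } j\notin\{k-1,k\}.$$

Define the truncated field

$$\tilde\psi=\sum_j\max(b_j-\eta B,0)\,e^{\mathrm i\ell_j\phi}v_j.$$

On the $k$th annulus only the terms $k-1$ and $k$ survive. Let $\kappa=\min_k\sqrt{1-|v_{k-1}^\dagger v_k|^2}>0$. Then

$$|\tilde\psi|\ge(1-\eta)\kappa B,\qquad|\psi-\tilde\psi|\le(n+1)\eta B.$$

Choose a closed neighbourhood $V$ of $\bigcup_kL_k$ disjoint from $Z$. If $\eta$ is small enough, depending only on the $v_k$, the straight homotopy from $\tilde\psi$ to $\psi$ has norm at least $\kappa B/2$ and stays in $V$. It is continuous at infinity, where it equals the state $v_n$. The two fields therefore have the same spectrum.

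The field $\tilde\psi$ sends the inner edge of the $k$th annulus to $v_{k-1}$ and the outer edge to $v_k$. In between, the relative phase of the two terms winds $\ell_k-\ell_{k-1}$ times, so the annulus covers $L_k$ with that degree. Summing over the annuli gives Eq. (4). ∎

### Stability under noise

Take equal $c_k$, and let $|\xi\rangle$ be the unit vector proportional to $\sum_kb_ke^{-\mathrm i\ell_k\phi}|\ell_k\rangle$. For a density matrix $\rho$ on the same modes, the local observables are a common positive multiple of

$$\mathrm{Tr}\left[\rho\,\left(|\xi\rangle\langle\xi|\otimes T_\mu\right)\right].$$

These functions are continuous on $S^2$. For $\rho=|\Psi\rangle\langle\Psi|$, the proof of Lemma 1 gives $\|\langle\xi|\Psi\rangle\|\ge\kappa/(2n+2)$. Each admissible triple of these functions therefore has length at least $g\kappa^2/(2n+2)^2$, where $g=\min_t\min_V|\vec m_t|>0$.

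Changing $\rho$ by $\epsilon$ in trace norm changes a triple by at most $\sqrt3\,\epsilon\max_\mu\|T_\mu\|$. If this is below the preceding bound, linear interpolation meets no zero and no degree changes. The threshold does not depend on the OAM values.

### Crossing a wall

**Lemma 2.** *Let $\mathcal S$ be a set of admissible triples and $p$ a point. Suppose that all $t\in\mathcal S$ with $\vec m_t(p)=0$ have differentials of rank three at $p$, with a common kernel $K$. For these $t$, let $J_t$ be the sign of the Jacobian on the oriented quotient of the tangent space by $K$. For the other $t\in\mathcal S$, let $J_t=0$. Then there are regular lines $L_\pm$ with $\sigma_t(L_+)-\sigma_t(L_-)=J_t$ for all $t\in\mathcal S$.*

*Proof.* The lines through $p$ whose tangent plane meets $K$ nontrivially form a set of dimension at most $2d-6$. We can therefore choose a line $L$ through $p$ that misses $Z\setminus\{p\}$ and has $T_pL\cap K=0$. Let $U_s$ be a one-parameter unitary group that moves $p$ in a direction complementary to $K\oplus T_pL$.

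For small $s_0$, consider $\vec m_t(U_sz)$ on $L\times[-s_0,s_0]$. If $J_t=0$ it has no zero. Otherwise it has a single nondegenerate zero, of index $J_t$ after a suitable choice of the direction of $s$. The degrees at the two ends differ by this index. A small perturbation makes both end lines regular without changing these degrees. ∎

## Supplementary: Realising every spectrum

### Each wall can be crossed alone

The full vector $(m_\mu)$ has constant nonzero length on pure states, and $O(d^2-1)$ acts transitively on the sphere of that radius. We apply parametric transversality [11] to the coordinate subspheres. For almost every orthonormal basis, it shows that zero is a regular value of every set of three or four of the $m_\mu$. Thus each $Z_t$ is a submanifold of codimension three, and two distinct walls meet in codimension at least four.

The walls are not empty. For $d\ge3$, the set of joint expectation values of three Hermitian $d\times d$ matrices in pure states is convex [12]. By tracelessness, the average of $\vec m_t$ over an orthonormal basis of $\mathbb C^d$ is zero. So zero belongs to this set.

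Each wall therefore has a point that lies on no other wall. By Lemma 2, every coordinate unit vector is a difference of two line spectra.

### A fixed list of states for photon B

This step works in any basis. Suppose $\boldsymbol\sigma$ takes $q$ values. Concatenate $2q$ independent Haar-random orthonormal bases of $\mathbb C^d$, and extend the list $v_0,v_1,\dots$ with period $P=2qd$. Almost surely all the lines $L_k$ are regular.

For $i=1,\dots,q$, consider the line joining the last vector of basis $2i-1$ to the first vector of basis $2i$. These $q$ lines are independent and Haar distributed. With positive probability they realise all $q$ values of $\boldsymbol\sigma$. Fix such a list, and write $\boldsymbol\sigma_k=\boldsymbol\sigma(L_k)$.

If $n+1$ is a multiple of $P$, the equal-amplitude state has $\rho_B=\mathbb 1/d$. It is therefore maximally entangled.

### Choosing the OAM values

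Return to a generic basis, and put $\boldsymbol\delta_k=\boldsymbol\sigma_k-\boldsymbol\sigma_{k+1}$. Over any $P$ consecutive indices, these vectors sum to zero. They generate all differences of line spectra, and hence the whole integer lattice. Summation by parts turns Eq. (4) into the linear map

$$F(\ell)=\sum_{k=1}^{n-1}\ell_k\boldsymbol\delta_k+\ell_n\boldsymbol\sigma_n,$$

which is onto the lattice when $n>P$. To respect the ordering of the $|\ell_k|$, we need an integer vector $x$ with $F(x)=0$ and $0<|x_1|<\dots<|x_n|$.

Write $-\boldsymbol\sigma_{P-1}$ as a sum of $h$ vectors of the form $\pm\boldsymbol\delta_j$. Set $n+1=(h+3)P$, so that $\boldsymbol\sigma_n=\boldsymbol\sigma_{P-1}$. Split the indices $1,\dots,n$ into $P-2$ initial indices, then $h+2$ blocks of length $P$, then the index $n$.

1. On the initial indices, set $x_k=k$.

2. In one block, the signs $s_j=1$ and $s_k=-1$ for $k\ne j$ give $\sum_ks_k\boldsymbol\delta_k=2\boldsymbol\delta_j$. Reversing them gives $-2\boldsymbol\delta_j$. We can thus choose signs on the last $h$ blocks with $\sum_ks_k\boldsymbol\delta_k=-2\boldsymbol\sigma_n$. On these blocks set $x_k=s_k(C_2+k)$, and set $x_n=2C_2$. The terms proportional to $C_2$ cancel in $F$.

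3. Steps 1 and 2 contribute an integer vector $\mathbf W$ independent of $C_2$. Write $-\mathbf W=\sum_ku_k\boldsymbol\delta_k$ over the first block, with integers $u_k$. Set $x_k=C_1k+u_k$ on the first block and $x_k=-C_1k$ on the second. By periodicity and $\sum_k\boldsymbol\delta_k=0$, these two blocks contribute $-\mathbf W$.

Thus $F(x)=0$. Taking $C_1$ large, and then $C_2$ large, makes $|x_k|$ strictly increasing.

Given $\mathbf N$, choose an integer vector $y$ with $F(y)=\mathbf N$. By Lemma 1, the state with $\ell=Mx+y$ has spectrum $\mathbf N$ for large $M$. Together with the noise estimate, this proves Theorem 1. ∎

## Supplementary: Topological invariants in the Gell-Mann basis

Reordering a triple or negating a component affects only the sign of its wrapping number. We write $E_{ij}$ for either $X_{ij}$ or $Y_{ij}$, and call $(X_{ij},Y_{ij})$ a *double edge*. A triple is a *forest* if it contains neither a double edge nor a triangle. A forest may contain diagonal observables $H_k$.

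### Admissible triples

The locus where two or more coordinates vanish has codimension four. On the hyperplane $z_j=0$, a wall has codimension two in $\mathbb{CP}^{d-1}$ only if all three observables vanish identically there. This happens exactly for stars centred at $j$.

Where no coordinate vanishes, write $z_j=|z_j|e^{\mathrm i\theta_j}$. The equation $X_{ij}=0$ means $\theta_j-\theta_i\equiv\pi/2$ modulo $\pi$, and $Y_{ij}=0$ means $\theta_j-\theta_i\equiv0$ modulo $\pi$. The $H_k$ are independent linear functions of the populations, and all vanish when the populations are equal. In this region there are three cases.

- A forest imposes three independent conditions, which have a solution.
- A double edge or an odd triangle has no zero.
- An even triangle imposes only two conditions, which have a solution.

So the inadmissible triples are the $d\binom{2d-2}{3}$ stars and the $4\binom d3$ even triangles.

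### Three families of relations

A regular texture can be made smooth and generic without changing its spectrum. For a real function $f$ of the state of B, define

$$Q_j[f]=\frac12\sum_{\psi_j=0}\nu\,\operatorname{sgn}f.$$

The sum runs over the vortices of the component $\psi_j$, and $\nu$ is the vortex charge. Now count the preimages of the north and south poles and average the two counts. Since $X_{ij}+\mathrm iY_{ij}=2\bar z_iz_j$, this gives

$$N(X_{ij},Y_{ij},f)=Q_j[f]-Q_i[f]. \tag{S1}$$

For two levels, this is the vortex-counting method of [13]. A related count of singularities gives Chern numbers of multiband systems [14].

For fixed $f$, Eq. (S1) sums to zero around any cycle of levels. The complete graph on $u$ vertices has $\binom{u-1}{2}$ independent cycles. This gives the first two families.

- For $f=H_k$, all $d$ levels are available. There are $(d-1)\binom{d-1}{2}$ relations in total.
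- For $f=E_{ae}$, admissibility requires $i,j\notin\{a,e\}$. There are $d(d-1)\binom{d-3}{2}$ relations in total.

The third family involves paths of three edges. Fix end levels $a<e$ and middle levels $b<c$, all distinct. Choose $\gamma_b,\gamma_c,\gamma_e\in\{0,\pi/2\}$ and set $\gamma_a=0$. Put $\zeta_j=e^{-\mathrm i\gamma_j}z_j$ and $x_{ij}+\mathrm iy_{ij}=2\bar\zeta_i\zeta_j$. Each $y_{ij}$ is an edge up to sign. The differences

$$\Delta=N(y_{bc},y_{ab},y_{ce})-N(y_{bc},y_{ac},y_{be})$$

involve every three-edge path exactly once. We claim that

$$\Delta=Q_c[y_{ab}y_{be}]+Q_b[y_{ac}y_{ce}]. \tag{S2}$$

The degree $N(f_1,f_2,f_3)$ equals the winding number of $f_2+\mathrm if_3$ along the boundary of $\{f_1>0\}$. Hence $\Delta$ is the winding number, along the curve $y_{bc}=0$, of

$$(y_{ab}+\mathrm iy_{ce})(y_{ac}-\mathrm iy_{be})=y_{ab}y_{ac}+y_{be}y_{ce}+\mathrm iG,\qquad G=y_{ac}y_{ce}-y_{ab}y_{be}.$$

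On this curve, $\zeta_b=\beta u$ and $\zeta_c=\beta'u$, with $\beta,\beta'$ real and $|u|=1$. The real part above is then

$$4\beta\beta'\left[(\mathrm{Im}\,\bar\zeta_au)^2+(\mathrm{Im}\,\bar u\zeta_e)^2\right].$$

The bracket is positive by regularity, so the real part is a positive multiple of $x_{bc}=2\beta\beta'$. Therefore $\Delta=N(y_{bc},x_{bc},G)=Q_b[G]-Q_c[G]$, which is Eq. (S2).

The first term of Eq. (S2) does not depend on $\gamma_c$, and the second does not depend on $\gamma_b$. The alternating sum of $\Delta$ over the four choices of $(\gamma_b,\gamma_c)$ therefore vanishes. Each set of four levels has six choices of ends and two choices of $\gamma_e$, giving $12\binom d4$ relations.

The relations we have counted are linearly independent, because different choices of $f$, or of $(a,b,c,e,\gamma_e)$, involve disjoint sets of triples. Hence the span of all regular spectra has dimension at most $R(d)$.

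### There are no other relations

Suppose that $\sum_t\alpha_t\sigma_t(L)=0$ for all regular lines. We show that this relation is a combination of those above.

The sign changes $z_j\mapsto s_jz_j$ preserve regularity and multiply $\sigma_t$ by $\prod_{j\in O(t)}s_j$. Here $O(t)$ is the set of levels met by an odd number of edges of $t$. Distinct sets give distinct characters of $\{\pm1\}^d$, so we may assume that all triples in the relation have the same set $O$. Lemma 2 then gives $\sum_t\alpha_tJ_t=0$ at every point where it applies.

*Step 1: forests.* Let $t$ be an admissible forest. Take a generic point $p$ of $Z_t$ with no zero coordinate. The basis observables that vanish at $p$ are the $H_k$ in $t$, together with one edge for each pair of levels in the same tree of $t$.

If no tree has more than two levels, $t$ is the only triple vanishing at $p$. If a tree has three levels, two other admissible triples vanish, but their paths have different ends and hence different sets $O$. In both cases $\alpha_t=0$.

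Otherwise $t$ is a three-edge path. The only other admissible triple that vanishes at $p$ and has the same $O$ is its partner in $\Delta$. We may take $\zeta_a,\zeta_b,\zeta_c,\zeta_e$ positive at $p$. Then each $dy_{ij}$ is a positive multiple of $d\theta_j-d\theta_i$. The differentials of the two triples are related by a triangular matrix with positive diagonal, so their signs $J$ agree. Their coefficients are therefore opposite, and paths enter the relation only through the $\Delta$.

*Step 2: odd triangles.* These have $O=\emptyset$. After Step 1, the only other triples with this $O$ consist of a double edge and one $H_k$.

Fix three levels $a,b,c$, and let $D_j$ multiply $z_j$ by $\mathrm i$. The four odd triangles are $\tau=(X_{ab},X_{bc},X_{ca})$ and $\tau_j=\tau\circ D_j$ for $j=a,b,c$. Call their coefficients $\alpha$ and $\alpha_j$.

At a generic point with $z_a=0$ and $X_{bc}=0$, only $\tau$ and $\tau_a$ vanish among the remaining triples. Both differentials have rank three, with kernel $dz_a=dX_{bc}=0$. The map $D_a$ fixes this point and rotates the $z_a$ plane, so the signs $J$ agree. Thus $\alpha+\alpha_a=0$, and likewise $\alpha+\alpha_b=\alpha+\alpha_c=0$.

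At a generic point with $z_a=0$ and $Y_{bc}=0$, only $\tau_b$ and $\tau_c$ vanish. Since $\tau$ is invariant under $D_aD_bD_c$, we have $\tau_b\circ D_a=\tau_c\circ D_c^{-2}$. This is $\tau_c$ with two components negated, so the signs $J$ agree again. Hence $\alpha_b+\alpha_c=0$, and all four coefficients vanish.

*Step 3: vortex charges.* What remains is a combination of Eqs. (S1) and (S2). A generic line meets the hyperplane $z_j=0$ at one point $p_j$, with $\nu=1$. The relation therefore reads $\sum_jg_j(p_j)=0$, where each $g_j$ is a combination of sign functions.

Each $g_j$ is constant almost everywhere on its hyperplane. To see this, take any point $p$ whose only zero coordinate is $z_j$. A generic line through $p$ meets every other hyperplane $z_k=0$ at a generic point, near which $g_k$ is constant. Varying the line shows that $g_j$ is almost everywhere constant near $p$. The set of such points $p$ is connected, which proves the claim.

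If $O=\{a,e\}$, then $g_j$ is a combination of the functions $\operatorname{sgn}E_{ae}$ and $\operatorname{sgn}(E_{ac}E'_{ce})$, where $j\notin\{a,c,e\}$. Its jump across $E_{ac}=0$ is a combination of $\operatorname{sgn}X_{ce}$ and $\operatorname{sgn}Y_{ce}$, which are linearly independent. So the coefficients of the products vanish. The jumps across $E_{ae}=0$ then remove the other coefficients.

If $O=\emptyset$, then $g_j$ is a combination of the $\operatorname{sgn}H_k$. On $z_j=0$, the $H_k$ remain linearly independent forms in the populations, because their common kernel is spanned by $(1,\dots,1)$. Their zero sets are thus distinct. Each $H_k$ changes sign on $z_j=0$, unless $j=k$ or $(j,k)=(0,1)$. Only the coefficients of $Q_k[H_k]$ and $Q_0[H_1]$ can therefore survive. By Eq. (S1), the coefficients of $Q_j[H_k]$ sum to zero over $j$, which removes $Q_k[H_k]$ for $k\ge2$. The remainder is a multiple of $Q_1[H_1]-Q_0[H_1]$. This equals $1$ on every generic line, so its coefficient is zero too.

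Every vortex charge thus has total coefficient zero. For each $f$, this says that the coefficients of the double-edge triples form a cycle. For each $(a,b,c,e,\gamma_e)$, it says that the $2\times2$ array of coefficients of $\Delta$ has zero row and column sums. These are exactly the relations already found. The line spectra therefore span a space of dimension $R(d)$.

### Attaining the count

Given a regular line $L$, choose a generic unitary $U$ whose first two columns span a nearby line, and put $v_k=U|k\rangle$. Compare $\ell_k=Mk$ with the state obtained by adding one to every $\ell_k$ with $k\ge1$. By Lemma 1, their spectra differ by $\boldsymbol\sigma(L)$ for large $M$. So these $d$-mode states span dimension $R(d)$.

For independent control, use one period of the fixed list constructed earlier. It contains $R(d)$ lines with linearly independent spectra. Let their gaps range over $M,\dots,M+C$, for any prescribed $C$, and set the other gaps to $M$. For large $M$, Eq. (4) holds for all these finitely many choices and is injective on them. This completes the proof of Theorem 2. ∎

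## Supplementary: Counting distinct spectra

On the modes $\ell=0,\dots,d-1$, the components $\psi_j$ are arbitrary polynomials of degree at most $n=d-1$ in $w=re^{\mathrm i\phi}$.

### Lower bound

Choose disjoint sets $A,B\subset\{2,\dots,d-1\}$, each of size $m=\lfloor(d-2)/2\rfloor$. Let $\omega_1,\dots,\omega_n$ be the $n$th roots of unity, and set $\psi_0=w^n-1$ and $\psi_1=w^n$. For $a\in A$ and $e\in B$, interpolate

$$\psi_a(0)=1,\quad\psi_a(\omega_k)=e^{\mathrm i\vartheta_{ak}},\qquad\psi_e(0)=\mathrm i,\quad\psi_e(\omega_k)=e^{\mathrm ih_{ek}}.$$

All angles lie in $[0,1]$, with $h_{ek}\ne\vartheta_{ak}$. Equation (S1) gives

$$N(X_{01},Y_{01},Y_{ae})=\tfrac12\left[n-S_a(h_e)\right],\qquad S_a(h)=\sum_k\operatorname{sgn}(h_k-\vartheta_{ak}).$$

A small generic perturbation makes the state regular without changing these integers. Indeed, meeting a wall imposes at least three conditions on the coefficients, while $w$ supplies only two parameters.

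It remains to choose $\vartheta$ so that $S(h)=(S_a(h))_{a\in A}$ takes many values. Draw the $\vartheta_{ak}$ independently and uniformly from $[0,1]$. Draw $h,h'$ independently and uniformly from $[0,\frac12]^n$. Put $\lambda_k=|h_k-h_k'|$ and $\Lambda=\sum_k\lambda_k$.

Given $h,h'$, the variable $[S_a(h)-S_a(h')]/2$ is a sum of independent signed Bernoulli variables with parameters $\lambda_k\le\frac12$. We use the standard Fourier bound on its concentration. For $|s|\le\pi$ we have $|1-\lambda_k+\lambda_ke^{\mathrm is}|\le e^{-\lambda_ks^2/\pi^2}$, so

$$\Pr\left[S_a(h)=S_a(h')\mid h,h'\right]\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\Lambda s^2/\pi^2}ds\le\Lambda^{-1/2}.$$

These events are conditionally independent for different $a$. The volume of an $\ell^1$ ball gives $\Pr[\Lambda\le\sqrt n]\le2^n(2\sqrt n)^n/n!\le(4e/\sqrt n)^n$. Hence

$$\Pr[S(h)=S(h')]\le(4e/\sqrt n)^n+n^{-m/4}=2^{-\Omega(d\log d)}.$$

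Some fixed $\vartheta$ obeys this bound. A random variable with $D$ values has collision probability at least $1/D$, so $S$ takes $2^{\Omega(d\log d)}$ values. The $m$ vectors $h_e$ can be chosen separately, which gives $2^{\Omega(d^2\log d)}$ spectra.

### Upper bound

Fix the highest occupied mode, for which there are $d$ choices. The state then has $K\le2d^2$ real coefficients. It fails to be regular exactly when some unnormalised $|\vec m_t|^2$ vanishes at a point $(x,y)$ or on the leading coefficient vector. These are polynomials of degree $O(d)$ in $x$, $y$ and the coefficients.

We use two standard results.

1. Eliminating two real variables from a polynomial of degree $\delta$ by cylindrical decomposition gives $\delta^{O(1)}$ polynomials of degree $\delta^{O(1)}$ in the other variables. The existence of a real zero is constant on each connected set where these polynomials have constant signs [15, Chs. 5 and 11].
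2. The zero sets of $s\ge2$ nonzero polynomials of degree at most $\delta$ divide $\mathbb R^K$ into $(s\delta)^{O(K)}$ connected regions [16].

There are fewer than $d^6$ triples, so we obtain $d^{O(d^2)}$ regions. Each consists entirely of regular states or entirely of irregular ones, and the spectrum is constant on a regular region. Every spectrum persists on an open set, so it occurs in some region. This proves Theorem 3. ∎

## Supplementary: Final comments

Our table quotes the count of [9] as stated there. For $d\ge4$ that count is itself too large. The qutrit formulas of [9] give

$$\hat N_{124}-\hat N_{451}=(\ell_2-\ell_1)\operatorname{sgn}(|\ell_2|-|\ell_1|),$$

which does not depend on level $0$. Replacing level $0$ by level $3$ gives a linear relation among four of the invariants counted as independent. The gain shown in the table is therefore conservative.
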